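# Stability of Oscillations and Fronts in Elastic Excitable Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of the waves of the continuum Burridge–Knopoff model with van der Pol friction. We obtain the Floquet multipliers of global oscillations and supersonic fronts in closed form in the relaxation limit, and find that at large friction both lose stability at the slip rate $|\nu|\simeq0.969$. We prove that for every friction strength and system size the medium also has an infinite dimensional family of stable waves that travel at exactly the speed of sound and can form from smooth initial data. These exist for $|\nu|<2$, while for $|\nu|>2$ every solution tends to continuous slip.

---

The waves that an excitable medium displays are selected by their stability. Cartwright, Hernández-García & Piro [1] showed that the Burridge–Knopoff model [2], with a friction law that strengthens at both low and high velocities, is an excitable medium with elastic coupling. They found global oscillations, pacemakers, and supersonic fronts resembling those of sliding gels [3], and concluded that low dimensional structures dominate. Their evidence for the stability of these waves was numerical, and their estimate of the front velocity fails once it falls below the speed of sound. Later simulations [4] revealed a long wavelength instability of the symmetric oscillation, and trains of ever steeper sonic pulses that were read as a breakdown of the continuum model. Subsequent work has concentrated on the discrete chain [5,6], where Morales, James & Tonnelier [5] found shock-like pulses and connected them with weak solutions of a formal continuum limit. To our knowledge the stability of none of these continuum waves has been established analytically.

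In this Letter we prove six statements, (A)–(F). They give the global stability threshold of continuous slip, the instability of the symmetric oscillation at every friction strength, a single dispersion relation for oscillations and fronts in the relaxation limit, and the existence and nonlinear stability of sonic waves. It follows that for $|\nu|<2$ the medium has no compact attractor, let alone a low dimensional one.

We take the speed of sound to be one and let $u$ be the deformation in the frame of the driving plate. The model of Ref. [1] is

$$u_{tt}-u_{xx}+u+\gamma\phi(\psi)=0,\qquad \psi=\nu+u_t,\qquad \phi(\psi)=\psi^3/3-\psi, \tag{1}$$

on a ring of size $S$, with friction strength $\gamma>0$ and slip rate $\nu$. With $D_\pm=\partial_t\pm\partial_x$, $r=\nu+(u_t-u_x)/2$, and $\ell=(u_t+u_x)/2$, we have $\psi=r+\ell$ and

$$2D_+r=2D_-\ell=-u-\gamma\phi(r+\ell). \tag{2}$$

Iteration along characteristics gives a unique local solution whenever $r$ and $\ell$ are initially bounded, even if discontinuous, and smooth data stay smooth. Solutions are global, by an argument of Haraux [7]. Since $\phi'\ge-1$ and $[(r-\nu)^{2j-1}+\ell^{2j-1}]u_t\ge0$, the $L^{2j}$ norms of $r-\nu$ and $\ell$ grow at most exponentially, at a rate independent of $j$.

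We shall need one linear estimate. Here and below $C$ and $\lambda$ are positive constants that may change from line to line. Let

$$w_{tt}-w_{xx}+w+a(x,t)w_t=h,\qquad a\ge a_0>0,\qquad \textstyle\int a\,dx\le a_1. \tag{3}$$

Then the energy norm $N$, defined by $N^2=\int(w_t^2+w_x^2+w^2)dx$, satisfies

$$N(t)\le Ce^{-\lambda t}N(0)+C\int_0^te^{-\lambda(t-t')}\|h(t')\|_2\,dt'. \tag{4}$$

To see this, differentiate $H=N^2+2\alpha\int ww_t$, and use $\|w\|_\infty^2\le C\int(w^2+w_x^2)$ to bound $2|\int aww_t|$ by $\int(w^2+w_x^2)+C\int aw_t^2$. For small $\alpha$ this gives $\dot H\le-2\lambda H+C\|h\|_2H^{1/2}$.

Continuous slip, $u=-\gamma\phi(\nu)$, is linearly stable for $|\nu|>1$ [1]. Its global threshold lies elsewhere.

(A) *For $|\nu|>2$ every solution tends exponentially to continuous slip in the energy norm.*

Indeed, $w=u+\gamma\phi(\nu)$ obeys Eq. (3) with $h=0$ and $a=\gamma[(\psi^2+\psi\nu+\nu^2)/3-1]\ge\gamma(\nu^2/4-1)$. Thus $N$ decreases, $\int a\,dx$ stays bounded, and Eq. (4) applies. We shall see in (E) that the value 2 is sharp.

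Global oscillations and supersonic fronts may be treated together as functions of $\tau=(t-sx)/\gamma$. Here $s=1/v$ is the inverse velocity, $0\le s<1$, and $s=0$ is the global oscillation. With $p=\psi^2-1$, the profile obeys

$$\epsilon\psi''+p\psi'+\psi=\nu,\qquad \epsilon=(1-s^2)/\gamma^2. \tag{5}$$

This is the van der Pol equation of Ref. [1], with $\mu=\epsilon^{-1/2}$. For $|\nu|<1$ it has a unique, hyperbolic limit cycle [8], whose period we call $P$. A perturbation $e^{iqx}W(\tau)$ of $u$ satisfies

$$\epsilon W''+(p+\epsilon^{1/3}\kappa)W'+\Omega W=0, \tag{6}$$

where

$$\Omega=1+q^2,\qquad \kappa=2is\,\Gamma^{-1/3}q,\qquad \Gamma=\gamma(1-s^2).$$

We call the wave *stable* if both Floquet multipliers of Eq. (6) lie inside the unit circle for all real $q\ne0$, and *unstable* if one lies outside for some real $q$. This is linear stability on an unbounded line; we return to the ring below. The multiplier that equals one at $q=0$ is written $m(q)$.

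We begin with the symmetric oscillation, $s=\nu=0$, whose period in $t$ is $T(\gamma)$.

(B) *For every $\gamma>0$, $m(q)=1+T'(\gamma)q^2+O(q^4)$ and $T'(\gamma)>0$. The oscillation is therefore unstable on every sufficiently long ring.*

We use the standard adjoint method. Let $y$ be the periodic solution of $\ddot y-\gamma p\dot y+y=0$ with $\dot y\dot\psi+y\psi=1$. If $\ddot V+\gamma p\dot V+V=f$, then $\frac{d}{dt}(\dot y\dot V+yV)=\dot yf$. We integrate this over a period for three choices: $V=W$ with $f=-q^2W$; $V=u$ with $f=2\gamma\psi^3/3$; and $V=\partial_\gamma u$ with $f=-\phi(\psi)$, for which $V(t+T)=V(t)-T'\psi(t)$. The results are

$$m=1+q^2\oint y\,d\psi+O(q^4),\qquad \oint y\psi^2d\psi=0,\qquad T'=\oint y\,d\psi. \tag{7}$$

Both $y$ and $\psi$ change sign after half a period, so consider the half on which $\psi$ rises from $0$ to its maximum $A$ and falls back. Let subscripts 1 and 2 denote the rising and falling passages through a given level $\psi$.

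The difference $\dot\psi_1^2-\dot\psi_2^2$ vanishes at $0$ and $A$, and its derivative with respect to $\psi$ is $2\gamma(1-\psi^2)(\dot\psi_1-\dot\psi_2)$. It is therefore positive in between. Next, $\dot y\,e^{-\gamma\int p}$ solves the same linear equation as $\psi$, and $\dot y=1/\dot\psi$ at the two ends of the half period. By Sturm's separation theorem $\dot y$ changes sign exactly once, from positive to negative. Hence at any zero of $\Delta(\psi)=y_1-y_2$ in $(0,A)$ we have $\dot y_1>0$, so that $1-y\psi=\dot y_1\dot\psi_1>0$, and

$$\frac{d\Delta}{d\psi}=(1-y\psi)\left(\dot\psi_1^{-2}-\dot\psi_2^{-2}\right)<0 .$$

Thus $\Delta$ has at most one zero. Since $\int_0^A\Delta\,\psi^2d\psi=0$, it has exactly one, $\psi_c$, and is positive below it. Consequently $T'=2\int_0^A\Delta\,(1-\psi^2/\psi_c^2)\,d\psi>0$, which proves (B).

For general $\nu$ and $s$ we can solve Eq. (6) in the relaxation limit. Let $-X_0\simeq-2.338$ be the first zero of the Airy function, and define

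$$F(\kappa)=\frac{\int_0^\infty e^{-\kappa X}\,\mathrm{Ai}^2(X-X_0)\,dX}{\int_0^\infty\mathrm{Ai}^2(X-X_0)\,dX}.$$

(C) *Let $|\nu|<1$. As $\epsilon\to0$, uniformly for bounded complex $\Omega$ and $\kappa$, one multiplier of Eq. (6) tends to zero and the other to*

$$M(\Omega,\kappa)=\prod_{b=1\pm\nu}\left(\frac{b}{1+b}\right)^{\Omega}\left[\frac{3\Omega}{b}F\!\left(\kappa b^{-1/3}\right)-1\right]. \tag{8}$$

We use three classical properties of the cycle as $\epsilon\to0$ [9]. First, it converges to the singular cycle, on which $\psi$ drifts from $2$ to $1$ according to $p\psi'=\nu-\psi$, jumps to $-2$, drifts to $-1$, and jumps back. Second, in the time $\tau/\epsilon$ the downward jump converges locally uniformly to a solution of $\epsilon\psi'=-2/3-\phi(\psi)$. For the third, fix a small $\delta>0$, and let $\psi$ fall through $1+\delta$ at $\tau_1$ and through $1-\delta$ at $\tau_2$. With $b=1-\nu$ and $X=b^{1/3}\epsilon^{-2/3}(\tau_2-\tau)$,

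$$\frac{\psi-1}{(b\epsilon)^{1/3}}\to-\frac{\mathrm{Ai}'(X-X_0)}{\mathrm{Ai}(X-X_0)} \tag{9}$$

locally uniformly in $X>0$. In particular $p<0$ only for a time $O(\epsilon^{2/3})$. The upward jump is the mirror image, with $b=1+\nu$.

Put $\tau_3=\tau_2+\delta$. Each half of the cycle then consists of a slow piece, a fold $[\tau_1,\tau_2]$, and a jump $[\tau_2,\tau_3]$. Constants $C$ are independent of $\delta$ unless written $C_\delta$, and $o(1)$ refers to $\epsilon\to0$ at fixed $\delta$. With $Y=\epsilon W'$, Eq. (6) started at any $\tau_0$ reads

$$\begin{aligned}Y(\tau)&=e(\tau,\tau_0)Y(\tau_0)-\Omega\int_{\tau_0}^\tau e(\tau,\sigma)W(\sigma)\,d\sigma,\\ W(\tau)&=W(\tau_0)+g(\tau,\tau_0)Y(\tau_0)-\Omega\int_{\tau_0}^\tau g(\tau,\sigma)W(\sigma)\,d\sigma,\end{aligned} \tag{10}$$

where $e(\tau,\sigma)=\exp[-\epsilon^{-1}\int_\sigma^\tau(p+\epsilon^{1/3}\kappa)]$ and $g(\tau,\sigma)=\epsilon^{-1}\int_\sigma^\tau e(\tau',\sigma)d\tau'$. We write $e_0$ and $g_0$ for these kernels at $\kappa=0$.

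On a slow piece $p\ge1/C_\delta$, so $g$ tends boundedly to $1/p(\sigma)$ and $\int|e|d\sigma=O(\epsilon)$. Bounded data stay bounded and end with $Y=O(\epsilon)$. If $Y$ is initially $o(1)$, then $W$ converges to a solution of $pW'=-\Omega W$, that is, to a multiple of $|\psi-\nu|^\Omega$. The piece thus multiplies $W$ by $[b/(1+b)]^\Omega+O(\delta)$.

In the fold, $|g(\tau,\tau_1)|\le C_\delta$ and $e(\tau_2,\tau_1)$ is exponentially small, because $p$ is bounded away from zero for a fixed time after $\tau_1$ and is negative only for a time $o(1)$. Now $W=\psi-\nu$ solves Eq. (6) exactly for $\Omega=1$, $\kappa=0$. Inserting it in Eqs. (10) gives

$$\int_{\tau_1}^{\tau_2}g_0(\tau_2,\sigma)(\psi-\nu)\,d\sigma\to2\delta,\qquad \int_{\tau_1}^{\tau_2}e_0(\tau_2,\sigma)(\psi-\nu)\,d\sigma\to Y_\delta, \tag{11}$$

with $Y_\delta=\phi(1-\delta)+2/3$. Since $p$ decreases through the fold, $e_0(\tau_2,\sigma)$ is a log-concave function of $\sigma$. By Eq. (9) its logarithmic derivative in $X$ converges to that of $\mathrm{Ai}^2(X-X_0)$, and log-concavity bounds its tail by an exponential of any prescribed rate. Normalized, it therefore converges to the Airy density with all exponential moments. Hence

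$$\int_{\tau_1}^{\tau_2}e(\tau_2,\sigma)\,d\sigma\to\frac{Y_\delta}{b}F(\kappa b^{-1/3}),\qquad \int_{\tau_1}^{\tau_2}|e(\tau_2,\sigma)|\,d\sigma\le CY_\delta .$$

Log-concavity also makes $e_0(\tau_2,\tau_2-\theta)/e_0(\tau,\tau-\theta)$ increase with the delay $\theta$ for $\tau<\tau_2$. The exponential moments of the delay are thus largest at $\tau=\tau_2$, and $\int|e(\tau,\sigma)|d\sigma\le C\int e_0(\tau,\sigma)d\sigma$ throughout the fold. Integrating over $\tau$ and using Eq. (11), we obtain

$$\int\sup_\tau|g(\tau,\sigma)|\,d\sigma\le C\delta. \tag{12}$$

For data $W(\tau_1)=1$, $Y(\tau_1)=o(1)$, Gronwall's inequality now gives $W=1+O(\delta)$ in the fold, and $Y(\tau_2)=-\Omega Y_\delta b^{-1}[F(\kappa b^{-1/3})+O(\delta)]$.

In the jump, $p$ exceeds one after a time $C_\delta\epsilon$, so Eq. (12) holds there too, and $Y(\tau_3)=O(\epsilon)$. The limiting jump satisfies $\epsilon\psi''+p\psi'=0$, so in the fast time $e(\tau,\tau_2)$ tends to $\psi'(\tau)/\psi'(\tau_2)$. Therefore $g(\tau_3,\tau_2)\to(3-\delta)/Y_\delta$ and $|g(\tau,\tau_2)|\le C/Y_\delta$. The factors $Y_\delta$ cancel in Eqs. (10), leaving

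$$W(\tau_3)=1-3\Omega b^{-1}F(\kappa b^{-1/3})+O(\delta).$$

The same bounds show that the data $W(\tau_1)=0$, $Y(\tau_1)=1$ return after a period with $Y=O(\epsilon)$. Multiplying the factors of the two halves, we find that the trace of the period map is $M+O(\delta)+o(1)$. The trace does not depend on $\delta$, so it tends to $M$. The determinant, $e(\tau+P,\tau)$, tends to zero, and (C) follows.

As $\Gamma\to\infty$ both $\epsilon$ and $\kappa$ vanish. The oscillation and the fronts then share one dispersion relation,

$$M_0(q)=\frac{(2+3q^2)^2-\nu^2}{4-\nu^2}\left(\frac{1-\nu^2}{4-\nu^2}\right)^{q^2}. \tag{13}$$

The function $\ln M_0$ is strictly concave in $q^2$, with initial slope

$$D(\nu)=\frac{12}{4-\nu^2}-\ln\frac{4-\nu^2}{1-\nu^2}. \tag{14}$$

The value $D(0)=3-2\ln2$ is the classical limit of $T/\gamma$, in agreement with (B). Since $dD/d\nu^2=-9\nu^2/[(4-\nu^2)^2(1-\nu^2)]$, the slope has a single positive zero $\nu_*$, and $0.969<\nu_*<0.970$.

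(D) *If $|\nu|<\nu_*$, there is a $\mu_0(\nu)$ such that every oscillation or supersonic front with $\mu\ge\mu_0$ is unstable, whatever its velocity. If $\nu_*<|\nu|<1$, there is a $\Gamma_0(\nu)$ such that every oscillation or supersonic front with $\Gamma\ge\Gamma_0$ is stable.*

For the first part, note that $n=\mathrm{Ai}^2(X-X_0)$ obeys $n'''=4(X-X_0)n'+2n$. Integrating against $X$ and $X^2$ gives the moments $\langle X\rangle=2X_0/3$ and $\langle X^2\rangle=8X_0^2/15$. For small real $q$ and $\beta$ we then have

$$\ln|M(1+q^2,i\beta)|=D(\nu)q^2+\tfrac25X_0^2\,[f(1-\nu)+f(1+\nu)]\,\beta^2+O\big((q^2+\beta^2)^2\big),$$

where $f(b)=(2b-1)b^{-2/3}(3-b)^{-2}$ increases on $(0,2)$. The bracket is plainly positive for $|\nu|\le1/2$. It is at least $f(0.1)+f(1.5)>-0.45+0.67$ for $1/2\le|\nu|\le0.9$, and at least $f(0.03)+f(1.9)>-1.11+1.50$ for $0.9\le|\nu|\le0.97$. So for $|\nu|<\nu_*$ we have $|M|>1$ on a small circle about the origin of the $(q,\beta)$ plane. Every line $\beta=2s\Gamma^{-1/3}q$ meets this circle, and (C) gives instability uniformly in $s$.

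For the second part we must first control large $q$, which we do for any $|\nu|<1$. As $\kappa$ is imaginary, the energy $\mathcal E=\epsilon|W'|^2+\Omega|W|^2$ satisfies $\mathcal E'=-2p|W'|^2$, and cannot grow on the slow pieces. Each of these contains a stretch with $1\le p\le3$ whose duration is bounded below independently of $\delta$. There we take $\alpha=\min(\Omega,\gamma^2)/16$ and $\mathcal H=\mathcal E+2\alpha\epsilon\,\mathrm{Re}(W'\bar W)$, so that $|\mathcal H-\mathcal E|\le\mathcal E/16$. Since $|p+\epsilon^{1/3}\kappa|^2\le9+4\Omega/\gamma^2$,

$$\mathcal H'\le-\left[2p-2\alpha\epsilon-\alpha(9/\Omega+4/\gamma^2)\right]|W'|^2-\alpha\Omega|W|^2\le-\alpha\mathcal E .$$

Each slow piece therefore multiplies $\mathcal E$ by at most $2e^{-\lambda\alpha}$.

We have two bounds on the growth over $[\tau_1,\tau_3]$. For the first, $|e|=e_0$ and $|g|\le g_0$, so Eqs. (10) and (12) with Gronwall's inequality give $\sup|W|\le C_\delta\Omega e^{C\delta\Omega}\mathcal E(\tau_1)^{1/2}$ and $|Y(\tau_3)|\le C_\delta\epsilon\Omega^2e^{C\delta\Omega}\mathcal E(\tau_1)^{1/2}$. Hence $\mathcal E$ grows by at most $C_\delta\Omega^4e^{C\delta\Omega}$. For the second, $\mathcal E'\le2\mathcal E/\epsilon$ during the time $O(\epsilon^{2/3})$ in which $p<0$, so $\mathcal E$ grows by at most $\exp(C\gamma\Gamma^{-1/3})$. We fix $\delta$ small, and use the first bound for $\Omega\le\gamma^2$ and the second for $\Omega\ge\gamma^2$. This yields a $q_0$ such that, for large $\Gamma$, the period map at least halves $\mathcal E$ for all $|q|\ge q_0$.

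For $|q|\le q_0$ and $|\nu|>\nu_*$, concavity gives $M_0<1$ except at $q=0$, so (C) settles all but a neighborhood of that point. There $m(q)m(-q)$, which equals $|m|^2$ for real $q$, is an even analytic function equal to one at $q=0$. By (C) it converges to $M_0^2$ on a complex disc. Hence $(|m|^2-1)/q^2$ converges uniformly to $(M_0^2-1)/q^2$, which is negative. This completes (D).

At large $\Gamma$ these conclusions carry over to the ring. The oscillation has modes $q=2\pi j/S$; at $\nu=0$, for example, $M_0>1$ for $0<q^2<2$, so the critical size tends to $\sqrt2\,\pi$. A front of $n\ge1$ pulses has $sS=n\gamma P$, and its modes solve $q=2\pi j/S-i(n/S)\ln m(q)$. Since $n/S\to0$, Rouché's theorem gives a root near any real $q$ with $M_0>1$. For $|\nu|<\nu_*$ such a front is thus unstable on whichever ring carries it.

In the stable case the period maps are power bounded uniformly in $q$, so localized perturbations have bounded energy on the lines $\tau=\text{const}$. The backward sound cone of the point $(0,t)$ meets the line $\tau=0$ in a segment of length $O(t)$, at times at most $t/2$. A ring mode growing like $e^{\lambda t}$ would then obey $e^{\lambda t}\le Ct^{1/2}e^{\lambda t/2}$, which is impossible.

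Equation (13) also locates the period doubling of Ref. [1]. Because $M_0>0$ and large wavenumbers are damped, at fixed $|\nu|<1$ and large $\gamma$ the oscillation has no multiplier $-1$. As friction grows, that instability can survive only in a shrinking neighborhood of the slip threshold.

We now turn to waves at the speed of sound. A Lipschitz function $u=U(\xi)$ of $\xi=t-x$ has $\ell=0$ and $r=\Psi=\nu+U'$, and it solves Eq. (2) exactly when $\phi(\Psi)=\eta$, with $\eta=-U/\gamma$. For $|\eta|<2/3$, let $\psi_-(\eta)\in(-2,-1)$ and $\psi_+(\eta)\in(1,2)$ be the creep and slip roots of $\phi(\psi)=\eta$. Given a measurable *slip set* $E$ on the ring, let $\psi_E=\psi_+$ on $E$ and $\psi_E=\psi_-$ elsewhere. A periodic solution of

$$\gamma\eta'=\nu-\psi_E(\eta),\qquad \max|\eta|<2/3, \tag{15}$$

is an exact solution of the model, with continuous deformation and discontinuous velocity. We call it a *regular sonic wave*. Since $d\psi_\pm/d\eta\ge1/3$, the period map of Eq. (15) is a contraction. The wave is thus unique for given $E$, and persists when $E$ is changed on a set of small measure.

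For $|\nu|<2$ we can choose $|\eta_0|<2/3$ and $0<\theta<1$ with $\theta\psi_+(\eta_0)+(1-\theta)\psi_-(\eta_0)=\nu$.

(E) *Let $|\nu|<2$, and let $\gamma$ and $S$ be arbitrary. Divide the ring into cells of length $L\le\gamma(2/3-|\eta_0|)/4$. Every measurable set $E$ that occupies the fraction $\theta$ of each cell is the slip set of a regular sonic wave, and $|\eta-\eta_0|\le2L/\gamma$.*

The function $\Sigma(\xi)=\gamma^{-1}\int_0^\xi[\psi_E(\eta_0)-\nu]$ vanishes at the cell boundaries, and $|\Sigma|\le L/\gamma$. In terms of $\zeta=\eta-\eta_0+\Sigma$, Eq. (15) becomes $\gamma\zeta'=\psi_E(\eta_0)-\psi_E(\eta_0+\zeta-\Sigma)$. This leaves the interval $|\zeta|\le L/\gamma$ invariant, so the period map has a fixed point there.

The simplest such waves switch branches at two levels $\eta_1<\eta_2$, and have wavelength

$$\gamma\int_{\eta_1}^{\eta_2}\left(\frac1{\psi_+-\nu}+\frac1{\nu-\psi_-}\right)d\eta .$$

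For $|\nu|<1$ this takes exactly the values in $(0,k\gamma)$, where $k=3+(\nu^2-1)\ln[(4-\nu^2)/(1-\nu^2)]$. Evenly spaced regular trains of $n$ pulses thus exist precisely when the estimate $v=S/(nk\gamma)$ of Ref. [1] would be subsonic. For $1<|\nu|<2$ the integral diverges as one level approaches $\phi(\nu)$, and trains with any $n\ge1$ exist on any ring.

All these waves are stable. Fix one of them, and write $w=u-U$ and $z=r-\Psi$.

(F) *There are $C$ and $\delta_0$ such that the following holds for $\delta<\delta_0$. Suppose that initially $|w|,|\ell|\le\delta$ and $|r|\le3$ everywhere, and that $|z|\le\delta$ outside a set $B$ of values of $\xi$ of measure at most $\delta$. Then for all time $|w|,|\ell|\le C\sqrt\delta$ everywhere, and $|z|\le C\sqrt\delta$ outside $B$. If $B$ is empty, $w$, $\ell$, and $z$ decay uniformly and exponentially.*

*Suppose instead that the data are smooth, and that $B$ is a finite union of intervals, in each of which $r_x$ has one sign and $|r_x|>C$ wherever $|r|\le1$. Then the solution converges exponentially, in the energy norm, to a regular sonic wave whose slip set differs from $E$ only within $B$.*

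Choose $d>0$ with $|\Psi|\ge1+3d$ and $|\eta|\le2/3-d$. Assume for the moment that $|w|\le\gamma d$ and $|\ell|\le d$, and that $|z|\le d$ outside $B$. Then $|u|\le2\gamma/3$, and Eq. (2) preserves $|r|\le3$. Outside $B$, the velocities $\psi$ and $\Psi$ lie on the same strengthening branch, so $\gamma[\phi(\psi)-\phi(\Psi)]=aw_t$ with $0<a_0\le a\le C$. On $B$ we set $a=a_0$ and collect the remainder in a bounded function $h$. Since $w_t=z+\ell$, we obtain Eq. (3) in the form

$$2D_+z=2D_-\ell=-a(z+\ell)-w+h, \tag{16}$$

with $\|h\|_2\le C\sqrt\delta$. By Eq. (4), $N$ and hence $|w|$ are at most $C\sqrt\delta$.

To bound $\ell$, follow a left-moving characteristic for unit time. It crosses $B$ transversally, so $\int|h|dt\le C\delta$ along it. Tracing $z$ back to the initial time of this segment along right-moving characteristics gives

$$\int|z|\,dt\le C\|z\|_1+C\iint|D_+z|\,dx\,dt\le C\sup(N+\|h\|_2).$$

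Equation (16) damps $\ell$ at a rate of at least $a_0/2$, so summing over successive segments gives $|\ell|\le C\sqrt\delta$. Outside $B$, Eq. (16) then gives $|z|\le C\sqrt\delta$. For small $\delta$ these bounds are stronger than those assumed, so by continuity they hold for all time. If $B$ is empty then $h=0$, and the same steps give exponential decay.

For smooth data, consider one interval of $B$, and let $\bar\eta$ be a value of $\eta$ in it. Along its characteristics

$$2D_+r=\gamma[\bar\eta-\phi(r)]+O(\sqrt\delta),$$

which is a bistable equation. Fix a small closed zone about its middle root, in which $|r|<1$ and $\phi'(\psi)\le-\lambda$. For small $\delta$, a characteristic outside the zone never enters it, and within a fixed time $t_1$ it settles permanently within $d$ of $\psi_+(\bar\eta)$ or $\psi_-(\bar\eta)$.

Since $D_-u$ and $D_-\ell$ are bounded, differentiating Eq. (2) gives

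$$D_+(D_-r)=-\tfrac12\gamma\phi'(\psi)\,D_-r+O(1),\qquad r_x=-\tfrac12D_-r+O(1).$$

A large initial $r_x$ therefore keeps its sign and grows exponentially as long as the characteristic remains in the zone. At time $t$ the profile can thus cross the zone in one direction only, and the characteristics still inside form a single interval of length at most $Ce^{-\lambda t}$.

All but finitely many characteristics therefore choose a branch. Their choices define a slip set that agrees with $E$ outside $B$, and hence a regular sonic wave $\tilde U$ near $U$. The difference $u-\tilde U$ obeys Eq. (3), with $h$ bounded and supported on the characteristics that were still in the zone at time $t-t_1$. So $\|h\|_2$ decays exponentially, and Eq. (4) completes the proof of (F).

If $U$ has finitely many pulses, smoothing its jumps over a short distance produces data of the second kind, and these form an open set of smooth data. The steepening pulses of Ref. [4] thus have an explanation within the continuum model, where gradients grow exponentially while the solution remains well defined.

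Now take $j$ equal cells in (E), with one slip interval in each. As $j\to\infty$ the velocities $\Psi_j$ converge weakly to $\nu$, while $|\Psi_j-\nu|$ stays bounded away from zero. The waves therefore have no subsequence converging in energy. By (F), each of them belongs to every closed set that attracts all smooth solutions. *For $|\nu|<2$, no such set is compact in the energy norm.*

Several of these mechanisms have relatives elsewhere. That the jumps of a relaxation oscillator act on perturbations as concentrated kicks is familiar from phase reduction [10]. Avery, Carter, de Rijk & Scheel [11] traced the stability of diffusively coupled phase waves to the Airy passage through the folds; here the folds destabilize the waves over most of the oscillatory range. Waves with discontinuous velocity were studied in the weakly damped Rayleigh wave equation without the pulling spring [12], and continua of stable discontinuous states are known in viscoelasticity [13].

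Our results have limits. Statements (C) and (D) are linear and asymptotic, with no explicit $\mu_0$ or $\Gamma_0$, so they do not decide the simulations of Ref. [1] at $\gamma=2$. We have not constructed the period-doubled pacemakers, treated the borderline values $|\nu|=\nu_*$ and $|\nu|=2$, or classified fronts with moderate $\Gamma$ for $|\nu|>\nu_*$. Nor do we claim that sonic waves attract most initial data, or that all of them persist in a discrete chain.

We have found that at large friction the global oscillations and supersonic fronts of a long elastic excitable medium are stable only in a narrow window next to the slip threshold. Stable sonic waves exist at any friction throughout $|\nu|<2$, and each carries an almost arbitrary pattern of creep and slip around the system indefinitely. We suggest that this memory be looked for in sliding gels and in active transmission lines.

---

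[1] J. H. E. Cartwright, E. Hernández-García, and O. Piro, Phys. Rev. Lett. **79**, 527 (1997).

[2] R. Burridge and L. Knopoff, Bull. Seismol. Soc. Am. **57**, 341 (1967).

[3] M. A. Rubio and J. Galeano, Phys. Rev. E **50**, 1000 (1994).

[4] J. H. E. Cartwright, V. M. Eguíluz, E. Hernández-García, and O. Piro, Int. J. Bifurcation Chaos **9**, 2197 (1999).

[5] J. E. Morales, G. James, and A. Tonnelier, Wave Motion **76**, 103 (2018).

[6] K. Prabith, G. Theocharis, S. Barbay, and S. Terrien, arXiv:2611.17535 (2026).

[7] A. Haraux, Int. J. Math. Model. Numer. Optim. **1**, 146 (2009).

[8] A. Lins, W. de Melo, and C. C. Pugh, in *Geometry and Topology*, Lecture Notes in Mathematics 597 (Springer, 1977), p. 335.

[9] A. A. Dorodnitsyn, Prikl. Mat. Mekh. **11**, 313 (1947); E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980); M. Krupa and P. Szmolyan, SIAM J. Math. Anal. **33**, 286 (2001).

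[10] E. M. Izhikevich, SIAM J. Appl. Math. **60**, 1789 (2000).

[11] M. Avery, P. Carter, B. de Rijk, and A. Scheel, arXiv:2601.05377 (2026).

[12] S. C. Chikwendu and J. Kevorkian, SIAM J. Appl. Math. **22**, 235 (1972); W. S. Hall, in *Equadiff IV*, Lecture Notes in Mathematics 703 (Springer, 1979), p. 130.

[13] R. L. Pego, Arch. Ration. Mech. Anal. **97**, 353 (1987).
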